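\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\newtheorem{conj}[subsection]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Cross-ratios and Tjurina numbers]
{Cross-ratios, Frobenius twists, and the Tjurina numbers of line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

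\begin{abstract}
The characteristic polynomial of a line arrangement over $\F_q$ is non-negative at $q$, because it counts points. We show that, for an arrangement of $d\leq 2q$ complex lines with at most $3d/4$ concurrent, this inequality holds as soon as the cross-ratios of concurrent lines reduce into $\F_q$ at some valuation. The lines themselves need not reduce to $\F_q$-rational lines, nor to distinct lines. We deduce the sharp bound $(3/4+o(1))d^2$ for the global Tjurina number, under conditions involving only the multiplicities and the cross-ratios at the multiple points. For real arrangements satisfying these conditions, we get the constant $3/8$ conjectured by F. de Zeeuw for the number of incidences.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an arrangement of $d\geq 3$ lines in the complex projective plane $\PP^2$. We write $m_P\geq 2$ for the multiplicity of an intersection point $P$, and $t_m$ for the number of points of multiplicity $m$. Consider the invariants
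$$t(\A)=\sum_P1, \qquad b(\A)=\sum_P(m_P-1), \qquad I(\A)=\sum_Pm_P.$$
The second one determines the global Tjurina number
$$\tau(\A)=\sum_P(m_P-1)^2=d(d-1)-b(\A)$$
and the reduced characteristic polynomial
$$\chi_0(\A,s)=s^2-(d-1)s+b(\A)-(d-1),$$
see \cite{OT}. A real arrangement which is not a pencil divides the real projective plane into $1+b(\A)$ regions.

It is a classical problem to decide how small these three invariants can be. When all $m_P\leq 2d/3$, Langer's inequality \cite[Proposition 11.3.1]{La} says that $I(\A)\geq d(d+3)/3$. Hence some line carries more than $d/3$ multiple points, see \cite{Han}, while for real lines Dirac's conjecture \cite{Di} predicts $d/2-O(1)$. For real lines one also gets $t(\A)\geq d^2/9$, see \cite{dZ}.

\begin{ex}
\label{ex1}
The following two families should be kept in mind.

\noindent (i) The {\it Fermat arrangement} $(x^n-y^n)(y^n-z^n)(z^n-x^n)=0$, for $n\geq 4$, has $d=3n$ lines, $n^2$ triple points and three points of multiplicity $n$. It gives equality in Langer's inequality, and $b(\A)\sim 2d^2/9$.

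\noindent (ii) The $n$ sides and the $n$ symmetry axes of a regular $n$-gon, for $n\geq 4$, form a real arrangement with $d=2n$, $t_2=n$, $t_3=n(n-1)/2$ and $t_n=1$. Here
$$t(\A)\sim d^2/8, \qquad b(\A)\sim d^2/4, \qquad I(\A)\sim 3d^2/8.$$
\end{ex}

De Zeeuw conjectured in \cite[Conjecture 1.5]{dZ} that the constant $3/8$ in (ii) is the smallest possible over the reals. We are concerned with the leading term, that is with the following statement.

\begin{conj}
\label{c1}
A real arrangement of $d$ lines with all $m_P\leq d/2$ satisfies $I(\A)\geq (3/8-o(1))d^2$.
\end{conj}

By Melchior's inequality, it would be enough to show that $b(\A)\geq (1/4-o(1))d^2$. This fails for the Fermat arrangements. We show that any such failure can be detected on the {\it cross-ratios at the multiple points}. By a cross-ratio at $P$ we mean the cross-ratio of any four distinct lines of $\A$ through $P$, taken in any order.

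Let $V\subset \C$ be a valuation ring with fraction field $\C$, maximal ideal $\m$ and residue field $k$ of characteristic $p>0$. The field $k$ is algebraically closed. Let $q$ be a power of $p$. We say that $P$ is {\it good} for $(V,q)$ if all the cross-ratios at $P$ belong to $V$ and have their residues in $\F_q\subset k$, and that $P$ is {\it bad} otherwise. Double and triple points are always good. Our first main result is the following.

\begin{thm}
\label{thmA}
Let $\A$ be an arrangement of $d$ complex lines with all $m_P\leq 3d/4$, and let $(V,q)$ be as above, with $d/2\leq q\leq d-2$. Let $\E$ be any set of multiple points, possibly empty, such that $\sum_{P\in\E}m_P\leq d-q$. Then
$$\chi_0(\A,q)\ \geq\ -\sum_{P \text{ bad},\ P\notin \E}\left\lfloor \frac{(m_P-2)^2}{4}\right\rfloor .$$
In particular, $\chi_0(\A,q)\geq 0$ if all the points outside $\E$ are good.
\end{thm}

For an arrangement over $\F_q$, the integer $\chi_0(\A,q)$ is the number of rational points in the complement, a fact going back to Crapo and Rota \cite{CR}. In Theorem \ref{thmA} there is no such count, since each pencil is required to be rational only in its own coordinates.

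Our second main result concerns a sequence of arrangements with $d\to\infty$. We denote by $h$ the absolute logarithmic height. A sequence of number fields $K$, one for each arrangement, is called {\it admissible} in each of the following cases.
\begin{enumerate}
\item[(a)] The field $K$ is fixed.
\item[(b)] The field $K$ is cyclotomic, of conductor at most $(\log d)^{O(1)}$.
\item[(c)] The discriminant satisfies $\log|\Delta_K|\leq d^{1/2-\gamma}$ for a fixed $\gamma>0$, and the Riemann hypothesis holds for $\zeta_K$.
\end{enumerate}

\begin{thm}
\label{thmB}
Consider a sequence of complex line arrangements $\A$ with $d\to\infty$, each with a set $\E$ of multiple points. Assume the following.
\begin{enumerate}
\item One has $\sum_{P\in\E}m_P\leq d/2$ and $\max_{P\notin\E}m_P=o(d)$.
\item There is an admissible sequence of fields $K$ such that, at all but $o(d^2)$ of the points $P\notin\E$, every cross-ratio $\lambda$ lies in $K$ and satisfies $[K:\Q]\,h(\lambda)=o(d)$, uniformly.
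\end{enumerate}
Then
$$b(\A)\geq \left(\frac14-o(1)\right)d^2 \quad\text{and}\quad \tau(\A)\leq \left(\frac34+o(1)\right)d^2.$$
If the arrangements are real, then in addition
$$t(\A)\geq \left(\frac18-o(1)\right)d^2 \quad\text{and}\quad I(\A)\geq \left(\frac38-o(1)\right)d^2.$$
\end{thm}

All four constants are attained in Example \ref{ex1} (ii), with $\E$ the center of the polygon. Nothing is assumed about the coefficients of the lines, which may be transcendental or of arbitrarily large degree, nor about the cross-ratios at the points of $\E$. {\it We do not prove Conjecture \ref{c1} in full.} We obtain it under the conditions (1) and (2), and in Proposition \ref{propT} we reduce the removal of (2) to a statement involving neither heights nor number fields.

\medskip

In the second section we study a version of Ziegler's module of a multiarrangement \cite{Z1} in which the covectors are twisted by the Frobenius map. Proposition \ref{propY} is a variant of the inequalities of Elencwajg--Forster \cite{EF} and Yoshinaga \cite{Y1}, combined with the local-global formula of Abe--Terao--Wakefield \cite{ATW}. For arrangements defined over $\F_q$, the Frobenius derivation $x^q\partial_x+y^q\partial_y+z^q\partial_z$ was used by Ziegler \cite{Z2}, by Yoshinaga \cite{Y2}, and recently by Tsujie \cite{Ts}. The twist makes it available for any arrangement, see Theorem \ref{thmF}.

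In the third section we compare an arrangement with its reduction and prove Theorem \ref{thmA}. The fourth section contains examples showing that the results are sharp. In the final section we prove Theorem \ref{thmB} and list some consequences.

\section{Results on Frobenius twisted multiarrangements}

Set $R=k[x,y]$ and $S=k[x,y,z]$. A {\it marked multiarrangement} of rank $r$ is a finite list of triples $(l_j,\beta_j,\mu_j)$, where the $l_j\in S_1$ are non-zero and pairwise non-proportional, the $\beta_j$ are non-zero linear forms on $k^r$, and the $\mu_j$ are positive integers. Its module is
$$M=\{\theta\in S^r \ : \ \beta_j(\theta)\in (l_j^{\mu_j}) \text{ for all } j\}.$$

The same definition over $R$, with $r=2$, gives an exact sequence
$$0\to N\to R^2\to \oplus_jR/(l_j^{\mu_j})\to C\to 0,$$
where $C$ has finite length. The module $R^2/N$ has no non-zero submodule of finite length, so $N\cong R(-e_1)\oplus R(-e_2)$, with $0\leq e_1\leq e_2$ and $e_1+e_2=\sum\mu_j$. We call $e_1,e_2$ the {\it exponents}. Set
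$$\phi_s(a)=\binom{s+2}{2}-\binom{s-a+2}{2}=a\left(s+\frac32\right)-\frac{a^2}{2}.$$
Adding up dimensions in degrees $\leq s$, for $s$ large, we get
\begin{equation}
\label{eqC}
\dim C=\sum_j\phi_s(\mu_j)-\phi_s(e_1)-\phi_s(e_2)=\sum_{i<j}\mu_i\mu_j-e_1e_2.
\end{equation}

Return now to three variables, and let $r\in\{2,3\}$. Assume that, for each point $Q\in\PP^2(k)$, the $\beta_j$ with $l_j(Q)=0$ factor through a 2-dimensional quotient of $k^r$. The triples with $l_j(Q)=0$ then form a marked multiarrangement of rank 2 in two variables. Let $F(Q)$ be the product of its exponents.

\begin{prop}
\label{propY}
With the above assumption, suppose that $M/zM$ embeds, as a graded $R$-module, in $\oplus_{i=1}^rR(-a_i)$, where $\sum a_i=\sum\mu_j$. Then
$$\sum_{Q}F(Q)\geq \sum_{i<j}a_ia_j.$$
\end{prop}

\proof
The cokernel of the sheaf morphism associated to $S^r\to\oplus_jS/(l_j^{\mu_j})$ is supported at the intersection points. Its stalk at $Q$ is the module $C$ of the corresponding local multiarrangement. Any two lines meet exactly once, so by \eqref{eqC} this cokernel has length
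$$c=\sum_{i<j}\mu_i\mu_j-\sum_QF(Q).$$
For $s$ large we have $\dim M_s=r\binom{s+2}{2}-\sum_j\phi_s(\mu_j)+c$. On the other hand,
$$\dim M_s=\sum_{s'\leq s}\dim (M/zM)_{s'}\leq r\binom{s+2}{2}-\sum_i\phi_s(a_i).$$
Hence
$$c\leq \frac12\left(\sum a_i^2-\sum\mu_j^2\right)=\sum_{i<j}\mu_i\mu_j-\sum_{i<j}a_ia_j,$$
which is the claim.
\endproof

For a linear form $l$, let $l^{(q)}$ be the form obtained by raising each coefficient to the power $q$. The {\it Frobenius marking} is given by $\beta_j=l_j^{(q)}$. It is compatible with a linear change of coordinates $g$, if we let $g^{(q)}$ act on $k^r$.

Let $J$ be a finite family of non-zero forms in $R_1$, where proportional forms are counted as one form with a multiplicity. We denote by $e_1(J)\leq e_2(J)$ its exponents for the Frobenius marking, and set $F(J)=e_1(J)e_2(J)$. The following properties are immediate from the definition.
\begin{enumerate}
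\item[(i)] One has $e_1(J)+e_2(J)=|J|$.
\item[(ii)] One has $e_1(J)=0$ exactly when all the forms in $J$ are proportional.
\item[(iii)] If $J'\subset J$, then $e_1(J')\leq e_1(J)$.
\end{enumerate}
For a family $J$ of affine lines in $k^2$, the notation $F(J)$ refers to the family of their linear parts.

\begin{cor}
\label{corAff}
Let $J$ be a finite family of affine lines in $k^2$, with repetitions allowed, and let $J_Q$ be the subfamily of lines passing through $Q$. Then
$$\sum_{Q\in k^2}F(J_Q)\geq F(J).$$
\end{cor}

\proof
Take $r=2$ and mark the line $ax+by+cz$ by $(ax+by)^{(q)}$. At a point at infinity all the markings are proportional, so this point contributes $0$. Setting $z=0$ embeds $M/zM$ in the module $N$ of the family of linear parts. Apply Proposition \ref{propY}.
\endproof

For a multiarrangement in $\PP^2(k)$, call $\sum_{l_j(Q)=0}\mu_j$ the {\it weight} of the point $Q$. The Frobenius marking, with $r=3$, satisfies the assumption made before Proposition \ref{propY}. We denote the local exponents at $Q$ by $e_1(Q)\leq e_2(Q)$.

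\begin{thm}
\label{thmF}
Consider a multiarrangement in $\PP^2(k)$ with the Frobenius marking, such that $d=\sum\mu_j\leq 2q$, all $\mu_j\leq q$, and all the points have weight at most $3d/4$. Let $e$ be an integer with $1\leq e\leq (d-q)/2$, such that $e\leq e_1(Q_0)$ for some point $Q_0$. Then
$$\sum_QF(Q)\geq q(d-q)+e(d-q-e).$$
\end{thm}

\proof
The sheaf $\M\subset\OO^3$ associated to $M$ is reflexive, hence locally free, and has degree $-d$. For any line $L$ not in the multiarrangement, the map $\M|_L\to\OO_L^3$ is injective. For a generic $L$, write $\M|_L=\oplus_{i=1}^3\OO_L(-a_i)$, with $a_1\leq a_2\leq a_3$ and $a_1+a_2+a_3=d$.

\medskip

\noindent{\bf Step 1. One has $a_3\leq q$.}
Choose coordinates such that $L:z=0$, and let $\theta_1,\theta_2,\theta_3\in R^3$ be a basis of $H^0_*(\M|_L)$ with $\deg\theta_i=a_i$. The vector $(x^q,y^q,z^q)$ belongs to $M$, because
$$l_j^{(q)}(x^q,y^q,z^q)=l_j^q\in (l_j^{\mu_j}).$$
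Suppose that $a_3>q$. Then its restriction $(x^q,y^q,0)$ is a combination of $\theta_1$ and $\theta_2$. The non-zero vector $\theta_1\times\theta_2=(g_1,g_2,g_3)$ therefore satisfies $g_1x^q+g_2y^q=0$. Its degree is $d-a_3<q$, so $g_1=g_2=0$. It follows that $\theta_1$ and $\theta_2$ have third coordinate zero. Hence the third coordinate of any element of $H^0_*(\M|_L)$ is a multiple of that of $\theta_3$, and all these coordinates have a common zero on $L$.

Now $l_j$ is not proportional to $z$, so there is a vector $w_j\in k^3$ with third coordinate $1$ and $l_j^{(q)}(w_j)=0$. The vectors $w_j\prod_{i\ne j}l_i^{\mu_i}$ belong to $M$. Their third coordinates have no common zero on $L$, since $L$ avoids the intersection points. This is a contradiction.

\medskip

\noindent{\bf Step 2. One has $a_1\geq e$.}
Choose now coordinates such that $Q_0=(0:0:1)$. Let $L_0$ be a line through $Q_0$ which is not in the multiarrangement and contains no other intersection point. Let $\theta=(g_1,g_2,g_3)$ be a section of $\M|_{L_0}(e-1)$.

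The stalk of $\M$ at $Q_0$ is $(N\otimes\OO_{Q_0})\oplus\OO_{Q_0}$, where $N$ is generated in degrees $\geq e$. So $g_1$ and $g_2$ vanish to order at least $e$ at $Q_0$, and hence they are zero. The conditions along the lines not passing through $Q_0$ then force $g_3$ to have at least $d/4$ zeros, counted with multiplicities. Since $d/4\geq (d-q)/2\geq e$, we get $\theta=0$. By semicontinuity, $H^0(\M|_L(e-1))=0$ for a generic $L$.

\medskip

By the two steps, the decreasing triple $(q,d-q-e,e)$ majorizes $(a_3,a_2,a_1)$. Thus
$$\sum_{i<j}a_ia_j\geq q(d-q)+e(d-q-e).$$
In the coordinates of Step 1, the module $M/zM$ embeds in $H^0_*(\M|_L)$, and Proposition \ref{propY} completes the proof.
\endproof

\section{Results on the reduction of a line arrangement}

Once coordinates on $\C^3$ are chosen, each line of $\A$ has an equation with coefficients in $V$, not all in $\m$. Such an equation is called {\it primitive}. Reducing modulo $\m$ gives a multiarrangement $\overline\A$ in $\PP^2(k)$ of total multiplicity $d$. We call {\it class} the set of all the lines of $\A$ having a given reduction. Recall that a finitely generated ideal of $V$ is generated by one of the given generators.

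\begin{lem}
\label{lemFrame}
If all $m_P\leq 3d/4$, there are coordinates in which every class has at most $d/2$ elements and every point of $\overline\A$ has weight at most $3d/4$.
\end{lem}

\proof
Suppose that a class $\Gamma$ has more than $d/2$ elements. Using $GL_3(V)$, write its lines as $x+a_iy+b_iz$ with $a_i,b_i\in\m$, one of them being $x$. Let $\rho\neq 0$ generate the ideal spanned by all these $a_i,b_i$, and take $x,\rho y,\rho z$ as new coordinates. The lines in $\Gamma$ now have at least two distinct reductions, all involving $x$. The reductions of the other lines do not involve $x$. So the size of the largest class has dropped, and after finitely many steps it is at most $d/2$.

Suppose next that the set $J$ of lines whose reductions pass through some point has more than $3d/4$ elements. Move this point to $(0:0:1)$ using $GL_3(V)$, and work in the chart $z=1$. The lines in $J$ are $a_ix+b_iy+c_i$, with $(a_i,b_i)$ primitive and $c_i\in\m$. Each reduced direction occurs at most $d/2$ times in $J$. Choose two lines in $J$ with distinct reduced directions, and translate their intersection point, which lies in $\m\times\m$, to the origin. The new $c_i$, for $i\in J$, are not all zero, since $m_P\leq 3d/4$. Let $\rho\in\m$ generate the ideal they span, and take $x/\rho,y/\rho$ as new affine coordinates.

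Now the lines outside $J$ reduce to the line at infinity. The lines in $J$ reduce to affine lines with the same directions as before, and with no common point. If some affine point still has weight $>3d/4$, translate it to the origin and repeat the operation with the corresponding proper subset of $J$. When this process stops, fewer than $d/4$ lines reduce to the line at infinity, and each direction occurs at most $d/2$ times. Hence the classes, the affine points and the points at infinity all satisfy the required bounds.
\endproof

Fix such coordinates. If $P$ is a multiple point of $\A$, the reductions of the $m_P$ lines through $P$ pass through the reduction $\overline P$ of $P$. They form a family of binary linear forms. Let $e_1(P)\leq e_2(P)$ be its exponents for the Frobenius marking, and set $F(P)=e_1(P)e_2(P)$. Then $e_1(P)\leq e_1(\overline P)$ and $e_1(P)+e_2(P)=m_P$, so that
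\begin{equation}
\label{eqF}
F(P)=m_P-1+(e_1(P)-1)(e_2(P)-1).
\end{equation}
The next result allows us to work with lines having the same reduction.

\begin{prop}
\label{propLoc}
For any point $Q\in\PP^2(k)$ one has
$$\sum_{\overline P=Q}F(P)\geq F(Q).$$
\end{prop}

\proof
Let $J$ be any finite set of lines $a_ix+b_iy+c_i$ in $\C^2$, with $(a_i,b_i)$ primitive and $c_i\in\C$. Define $F(J)$ using the reductions of the linear parts, and let $J_P$ be the set of lines in $J$ through $P$. We prove by induction on $|J|$ that
\begin{equation}
\label{eqInd}
\sum_{P\in\C^2}F(J_P)\geq F(J).
\end{equation}
Both sides are unchanged by translations and homotheties of $\C^2$.

If all the reduced directions coincide, then $F(J)=0$. Otherwise, we may assume that two lines with distinct reduced directions pass through the origin. If all $c_i=0$, then \eqref{eqInd} is clear. If not, after a homothety all the $c_i$ are in $V$ and one of them is a unit. For $w\in k^2$, let $J^w$ be the set of lines whose reductions pass through $w$. The reduced lines have no common point, so each $J^w$ is a proper subset of $J$. Corollary \ref{corAff} and the induction hypothesis give
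$$F(J)\leq\sum_wF(J^w)\leq \sum_w\sum_PF((J^w)_P).$$
If $F((J^w)_P)\neq 0$, then $P$ lies on two lines of $J^w$ with distinct reduced directions. By Cramer's rule, $P\in V^2$ and $P$ reduces to $w$. In this case $(J^w)_P=J_P$. Thus each $P$ contributes at most once, and \eqref{eqInd} follows.

Finally, move $Q$ to $(0:0:1)$ using $GL_3(V)$, and let $J$ be the set of lines of $\A$ whose reductions pass through $Q$. As above, any $P$ with $F(J_P)\ne 0$ reduces to $Q$, and then $F(J_P)=F(P)$.
\endproof

\begin{lem}
\label{lemGood}
If $P$ is good, then $e_1(P)\leq 1$.
\end{lem}

\proof
Using $GL_3(V)$, assume that $P=(0:0:1)$. Let $\ell_1,\dots,\ell_m$ be primitive binary forms defining the lines through $P$, with reductions $l_1,\dots,l_m$. There are three cases.

Suppose that $m-1$ of the $l_i$ are proportional, say $l_1,\dots,l_{m-1}$. If $w\ne 0$ satisfies $l_1^{(q)}(w)=0$, then $l_mw$ is an element of degree $1$ in $N$.

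Suppose that some proportionality class has between $2$ and $m-2$ elements. Say $l_1,l_2$ are in this class and $l_3,l_4$ are not. Write $[ij]=\det(\ell_i,\ell_j)$. Then $[13]$ and $[24]$ are units and $[12]\in\m$. So the cross-ratio $[13][24]/([12][34])$ is not in $V$, and this case is excluded.

In the remaining case the $l_i$ are pairwise non-proportional. Their cross-ratios lie in $\F_q$. After a change of coordinates in $GL_2(k)$ and rescaling, all the $l_i$ have coefficients in $\F_q$. Then $l_i^{(q)}=l_i$, and $(x,y)\in N$.
\endproof

\proof[Proof of Theorem \ref{thmA}]
By Lemma \ref{lemFrame}, the multiarrangement $\overline\A$ is as required in Theorem \ref{thmF}. Let $e$ be the maximum of $1$ and of the $e_1(P)$ for $P\in\E$. We claim that $e$ can be used in that theorem, and that
\begin{equation}
\label{eqE}
\sum_{P\in\E}(e_1(P)-1)(e_2(P)-1)\leq (e-1)(d-q-e-1).
\end{equation}
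If $e=1$, take for $Q_0$ any intersection point of $\overline\A$ and recall that $d-q\geq 2$. All the terms on the left of \eqref{eqE} are then $\leq 0$. If $e=e_1(P_0)\geq 2$ with $P_0\in\E$, take $Q_0=\overline{P_0}$ and note that $e\leq m_{P_0}/2\leq (d-q)/2$. Then \eqref{eqE} follows from $e_2(P)\geq 1$ and
$$\sum_{P\in\E}(e_2(P)-1)\leq \sum_{P\in\E}m_P-e-1\leq d-q-e-1.$$

Proposition \ref{propLoc} and Theorem \ref{thmF} yield $\sum_PF(P)\geq q(d-q)+e(d-q-e)$. Using \eqref{eqF} and \eqref{eqE}, we obtain
$$b(\A)+\sum_{P\notin\E}(e_1(P)-1)(e_2(P)-1)\geq q(d-q)+d-q-1.$$
The right hand side equals $b(\A)-\chi_0(\A,q)$. Each term of the sum is at most $\lfloor (m_P-2)^2/4\rfloor$, and it is $\leq 0$ at a good point by Lemma \ref{lemGood}.
\endproof

\begin{rk}
The proof applies to any algebraically closed field with a valuation ring of residue characteristic $p$. This includes fields of characteristic $p$ with the trivial valuation.
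\end{rk}

\section{Examples of extremal and nearly extremal arrangements}

First we look at the equality case in Theorem \ref{thmA}.

\begin{ex}
\label{exEq}
(i) The arrangement $xyz(x^n-y^n)(y^n-z^n)(z^n-x^n)=0$ has $\chi_0(\A,s)=(s-n-1)(s-2n-1)$. If $q=2n+1$ is a prime power, then the $n$-th roots of unity reduce injectively into $\F_q$. So all the points are good, and $\chi_0(\A,q)=0$.

\noindent (ii) The arrangement in Example \ref{ex1} (ii) has $\chi_0(\A,s)=(s-n+1)(s-n)$. When $q=n$ is a prime power, we get equality by taking for $\E$ the center.
\end{ex}

\begin{ex}
\label{exHalf}
Add $\lfloor\alpha n\rfloor$ generic lines through the center to the arrangement in Example \ref{ex1} (ii), where $\alpha>0$. Only double and triple points occur away from the center, and
$$\frac{b(\A)}{d^2}\longrightarrow\frac{1+\alpha}{(2+\alpha)^2}<\frac14.$$
Hence the constant $1/2$ in condition (1) of Theorem \ref{thmB} cannot be increased.
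\end{ex}

Even when $\E$ is empty, there is very little room in Theorem \ref{thmB}.

\begin{ex}
\label{exLat}
Let $\A$ consist of the lines $ax+by+cz=0$, where $(a,b,c)$ runs through the primitive vectors of $\Z^3$ in a ball centered at the origin, of volume $v\to\infty$. Then $d\sim v/(2\zeta(3))$, the multiplicities are $O(d^{2/3})$, and the cross-ratios are rational of height $O(\log d)$.

The lines through $P$ correspond to the primitive vectors, up to sign, of a rank 2 lattice which lie in a disc. Two such vectors with consecutive directions form a basis. So these directions are the vertices of a polygon in the Farey tessellation, which contains $2m_P-3$ edges and $m_P-2$ triangles. Hence $b(\A)$ is the total number of edges minus the total number of triangles.

Consider the ordered pairs $(u,u')$ of integer vectors in the ball such that $u\times u'$ is primitive. By the standard sieve, see \cite{Ek}, their number is asymptotic to $v^2/(\zeta(2)\zeta(3))$. The proportion of them with $u+u'$ in the ball tends to the corresponding ratio of volumes, which is $15/32$. An edge accounts for $8$ pairs, and a triangle for $12$ pairs of the latter type. Therefore
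$$\frac{b(\A)}{d^2}\longrightarrow\left(\frac18-\frac{15}{32\cdot 12}\right)\frac{4\zeta(3)}{\zeta(2)}=\frac{11\,\zeta(3)}{32\,\zeta(2)}\approx 0.2512.$$
\end{ex}

\section{Bounds on the Tjurina number and the relation to de Zeeuw's conjecture}

We use the Szemer\'edi--Trotter theorem \cite{ST}, proved over $\C$ by T\'oth \cite{To} and Zahl \cite{Za}. It says that $d$ lines have $O(d^2/n^3+d/n)$ points of multiplicity at least $n\geq 2$. Summing over dyadic ranges, we get for $2\leq n\leq n'$
\begin{equation}
\label{eqST}
\sum_{n<m_P\leq n'}m_P^2=O(d^2/n+dn'),
\end{equation}
with an absolute implied constant.

We also need prime ideals of norm close to $d/2$. For a fixed $\eta>0$ and an admissible sequence of fields $K$, one has for large $d$
\begin{equation}
\label{eqP}
\sum_{d/2\leq N\p\leq (1/2+\eta)d}\log N\p\ \geq\ \eta d/2.
\end{equation}
In case (a) this follows from Landau's prime ideal theorem. In case (b) it follows from the Siegel--Walfisz theorem, since the primes congruent to $1$ modulo the conductor split completely. See \cite[Chapter 5]{IK} for both results. In case (c), the number of prime ideals of norm at most $s$ is
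$${\rm Li}(s)+O\big(\sqrt s\,(\log|\Delta_K|+[K:\Q]\log s)\big),$$
see \cite{LO} and \cite[Th\'eor\`eme 4]{Se}, and $[K:\Q]=O(1+\log|\Delta_K|)$ by Minkowski's bound.

\proof[Proof of Theorem \ref{thmB}]
Fix $0<\eta<1/2$ and an integer $n\geq 4$. Let $G$ be the set of points $P\notin\E$ with $m_P\leq n$ whose cross-ratios are as in condition (2). For a prime ideal $\p$ of $K$, let $B_\p$ be the number of points in $G$ at which some cross-ratio has a pole at $\p$. The poles of $\lambda\in K$ satisfy $\sum\log N\p\leq [K:\Q]\,h(\lambda)$. There are at most $d^2$ points in $G$, with at most $n^4$ cross-ratios at each, and so
$$\sum_\p B_\p\log N\p=o(d^3).$$
By \eqref{eqP}, we can choose $\p$ such that $q=N\p$ lies in $[d/2,(1/2+\eta)d]$ and $B_\p=o(d^2)$. Extend the valuation ring of $\p$ to a valuation ring $V$ of $\C$. The residue field of $\p$ is $\F_q$, so all but $B_\p$ of the points in $G$ are good. By \eqref{eqST} and conditions (1) and (2),
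\begin{equation}
\label{eqBad}
\sum_{P \text{ bad},\ P\notin\E}m_P^2\leq n^2\cdot o(d^2)+O(d^2/n)+o(d^2).
\end{equation}

Add $2q-d\leq 2\eta d$ generic lines to $\A$, to get an arrangement $\A'$ of $2q$ lines. This creates only double points, at most $4\eta d^2$ of them. Since $\sum_{P\in\E}m_P\leq d/2\leq q$, Theorem \ref{thmA} applies to $\A'$ and $\E$ for large $d$. As $\chi_0(\A',q)=b(\A')-q^2-q+1$, we obtain
$$b(\A)\geq b(\A')-4\eta d^2\geq \frac{d^2}{4}-4\eta d^2-O(d^2/n)-o(d^2).$$
Letting first $d\to\infty$, and then $\eta\to 0$ and $n\to\infty$, gives the bounds on $b(\A)$ and $\tau(\A)$.

For a real arrangement which is not a pencil, Melchior's inequality \cite{Me} says that $\sum_P(3-m_P)\geq 3$, that is $2t(\A)\geq b(\A)+3$. Since $I(\A)=b(\A)+t(\A)$, the last two bounds follow.
\endproof

\begin{cor}
\label{corB}
Under the hypotheses of Theorem \ref{thmB}, the following hold.
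\begin{enumerate}
\item One has
$$t_2+t_3\geq\sum_{m\geq 5}\frac{(m-1)(m-4)}{2}\,t_m-o(d^2).$$
\item If the arrangements are free with exponents $(1,d_1,d_2)$, then $|d_1-d_2|=o(d)$.
\item If the arrangements are real, they have at least $(1/4-o(1))d^2$ regions, and some line carries at least $(3/8-o(1))d$ multiple points.
\end{enumerate}
\end{cor}

\proof
For (1), use the identity $4b(\A)-d(d-1)=\sum_m(m-1)(4-m)t_m$. For (2), Terao's factorization $\chi_0(\A,s)=(s-d_1)(s-d_2)$, see \cite{OT}, gives
$$(d_1-d_2)^2=(d-1)^2-4(b(\A)-d+1).$$
For (3), recall that there are $1+b(\A)$ regions, and that $I(\A)/d$ is the average number of multiple points on a line.
\endproof

Note that Langer's inequality can be written as $t_2+\frac34t_3\geq d+\sum_{m\geq5}\frac{m(m-4)}{4}t_m$, see \cite{dZ}. For large $m$, the coefficient of $t_m$ in Corollary \ref{corB} (1) is about twice as large.

We end by explaining what would suffice to remove condition (2) for real arrangements. Consider the following statement, which we do not prove.

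\medskip

\noindent (T) {\it An arrangement of at most $n$ complex lines has $o(n^2)$ multiple points at which some cross-ratio is transcendental.}

\begin{prop}
\label{propT}
If {\rm (T)} holds, then the conclusions of Theorem \ref{thmB} hold for all the sequences of real arrangements satisfying condition {\rm (1)}.
\end{prop}

\proof
Fix $\epsilon>0$, and choose $n\geq 1/\epsilon$ such that the number of points in (T) is at most $\epsilon n^2$. The realization spaces of all the intersection lattices of at most $n$ ordered lines have finitely many irreducible components over $\overline\Q$. On each component, a cross-ratio at a multiple point is either an algebraic constant, or is transcendental at a generic complex point. Let $\Lambda$ be the finite set of all these constants. Then any arrangement of at most $n$ lines has at most $\epsilon n^2$ points with a cross-ratio outside $\Lambda$.

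Choose an affine chart containing all the multiple points of $\A$. By the cutting lemma \cite[Lemma 4.5.3]{Ma}, the real plane can be divided into $O(d^2/n^2)$ generalized triangles, the interior of each being met by at most $n$ lines of $\A$. The boundary of a triangle contains $O(n)$ multiple points, since such a point is either a vertex or lies on a line meeting the interior. The interior contains at most $\epsilon n^2$ points with a cross-ratio outside $\Lambda$. So all but $O(\epsilon d^2)$ of the multiple points of $\A$ have all their cross-ratios in $\Lambda$.

Now repeat the proof of Theorem \ref{thmB} with the fixed field $K=\Q(\Lambda)$, cutting off the multiplicities at about $\epsilon^{-1/3}$. The right hand side of \eqref{eqBad} becomes $O(\epsilon^{1/3}d^2)+o(d^2)$, and we let $\epsilon\to0$.
\endproof

\end{document}
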